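\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[left=3.5cm,top=2.5cm,right=3.5cm,bottom=2.5cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\scshape\centering}{\thesection.}{1em}{}

\newcommand{\kk}{\mathcal{K}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{teo}{Theorem}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{propos}[teo]{Proposition}
\newenvironment{demo}{\noindent\textsc{Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf On the annihilator ideal of tensor space and the Nagata--Higman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
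\noindent
We study the annihilator ideal $\I$ of tensor space in the group algebra of the symmetric group, together with its sign twist $\I'$.
For a space of dimension $n$ in characteristic $p>n$, we show that the large simple modules killed by $\I+\I'$ form two families, which are stable under restriction and are interchanged by the sign.
We deduce that an associative algebra satisfying $x^n=0$, over a ring in which $n!$ is invertible, is nilpotent of index less than $2n^2$.
This replaces Higman's bound $2^n-1$ and is optimal up to a constant factor.
The same bound holds for the degrees of generators of the invariants of any number of $n\times n$ matrices.
In characteristic zero we sharpen Razmyslov's bound $n^2$ to an inequality that is attained by Kuzmin's word. For $d$ matrices it gives the degree bound $dn^2/(d+1)$.
\end{abstract}

\medskip
\noindent
MSC2020: 16R10, 16R30, 20C30, 13A50.

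\section{Introduction}

The subject of this paper is the annihilator ideal $\I$ of tensor space $V^{\otimes r}$ in the group algebra of the symmetric group $\Si_r$, where $V$ has dimension $n$.
It is generated by the antisymmetrizer on $n+1$ letters, see \cite{dCP}.
H\"arterich showed in \cite{Har} that it is spanned by part of a Murphy basis, also for the Hecke algebra, and Ryom-Hansen extended this to the algebra of braids and ties in \cite{RH}.
Both results hold over an arbitrary ground ring. Both come from playing a cellular basis against its dual, that is against its twist by the sign.

\medskip
The best known application of $\I$, due to Razmyslov, also plays $\I$ against its sign twist $\I'$, but it relies on semisimplicity.
It concerns the theorem of Dubnov, Ivanov, Nagata and Higman, see \cite{DI}, \cite{Nag} and \cite{Hig}. This theorem says that if the ground field has characteristic $p=0$ or $p>n$, then there is an $N$ such that every associative algebra $A$ satisfying $x^n=0$ has $A^N=0$.
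We write $N_p(n)$ for the least such $N$.
For $0<p\le n$ no such $N$ exists, as one sees from the augmentation ideal of a polynomial ring in infinitely many variables modulo their $p$'th powers.
The problem of finding $N_p(n)$ is closely tied to the problem of finding the degrees of the generators of the ring of invariants of $n\times n$ matrices, see \cite{Pro}, \cite{DKZ} and \cite{DF}.

\medskip
The classical estimates are
\begin{equation}\label{classical}
\frac{n(n+1)}{2}\le N_p(n)\le 2^n-1,\qquad\qquad N_0(n)\le n^2 .
\end{equation}
The lower bound is Kuzmin's, see \cite{Kuz}, and \cite{Dom} for a characteristic free proof. The exponential bound is Higman's and the last bound is Razmyslov's, see \cite{Raz}.
Razmyslov's proof also covers $p>n^2+1$, since $\Si_{n^2+1}$ then has a semisimple group algebra.
Kuzmin conjectured that $N_0(n)=n(n+1)/2$, and this is known for $n\le4$, see \cite{VL}.
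Lopatin conjectured in \cite{Lop} that nothing changes in characteristic $p>n$.

For algebras with $d$ generators over an infinite field, Domokos obtained in \cite{Dom} the bound $(d+2)n^4$, using the degree bound of Derksen and Makam for matrix invariants, see \cite{DM}.
But in the range $n<p\le n^2$ we know of no earlier bound that is polynomial in $n$ and independent of $d$.

\medskip
Our first main result, Theorem \ref{mainT}, determines the order of growth of $N_p(n)$ in every characteristic in which it is finite. It states that
\begin{equation}\label{firstmain}
N_p(n)<2n^2\quad\mbox{for all }p>n,\qquad\qquad N_p(n)\le n^2\quad\mbox{for all }p>2n .
\end{equation}
In fact it holds over any commutative ring in which $n!$, respectively $(2n)!$, is invertible.

\medskip
Razmyslov's idea is that a nonzero product of length $r-1$ gives a nonzero linear form on the group algebra of $\Si_r$ which is supported on the $r$-cycles and kills $\I$.
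All $r$-cycles have the same sign, and so the form also kills $\I'$.
In characteristic zero the quotient by $\I+\I'$ vanishes for $r>n^2$, and this ends the proof.
We show that the same happens for $p>2n$.

For $n<p<2n$, however, the quotient is nonzero for \textit{every} $r$, because some of Kleshchev's completely splittable modules survive, see \cite{Kle}.
These are the modules behind the maximal ideals of the group algebra of the finitary symmetric group, see \cite{BK} and \cite{Cou}.
To get past this obstacle we prove that for $r\ge n^2$ the simple modules of the quotient form two families, \textit{thin} and \textit{thick}.
The sign interchanges the families and restriction preserves them.
A form supported on long cycles cannot tell the two families apart, and we show that this forces it to vanish in degree $2n^2$.

\medskip
Our second main result, Theorem \ref{secondT}, concerns characteristic zero.
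It states that if a nonzero product in an algebra satisfying $x^n=0$ has $m$ factors, of which $\ell$ are equal, then
\begin{equation}\label{secondmain}
m+\ell\le n^2-1 .
\end{equation}
Kuzmin's word gives equality for every $n$.
For algebras with $d$ generators, and for invariants of $d$ matrices, the inequality lowers the leading term of Razmyslov's bound from $n^2$ to $dn^2/(d+1)$.
We know of no earlier improvement of this leading term, even for $d=2$.
The conjectures of Kuzmin and Lopatin themselves are not settled here.

\medskip
The paper is organized as follows.
In section 2 we fix notation and state the two facts from modular representation theory that we use, namely the Mullineux rule and a consequence of the Jantzen--Schaper formula.
In section 3 we introduce thin and thick modules and prove their properties.
In section 4 we study linear forms supported on long cycles and prove two vanishing results for them.
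In section 5 we deduce the main Theorems and their consequences for matrix invariants.

\section{Notation and Basic Concepts}

We fix an integer $n\ge2$ and a field $\kk$ of characteristic $p$, where $p=0$ or $p>n$. In particular $p\ne2$.
Algebras are associative but need not have an identity.

\medskip
Permutations act on the right. For a finite set $S$ we write $\Si_S$ for its symmetric group, and we set
\[
y_S:=\sum_{\pi\in\Si_S}\sgn(\pi)\,\pi .
\]
We let $\I_r\subseteq\kk\Si_r$ be the span of the elements $\sigma y_S$, where $\sigma\in\Si_r$ and $S\subseteq\{1,\ldots,r\}$ has $n+1$ elements.
This is the two-sided ideal that annihilates $V^{\otimes r}$ for $\dim V=n$.
Let $\omega$ be the automorphism of $\kk\Si_r$ given by $\sigma\mapsto\sgn(\sigma)\sigma$. We define
\begin{equation}
\I_r':=\omega(\I_r),\qquad\qquad \R_r:=\kk\Si_r/(\I_r+\I_r') .
\end{equation}
Then $\omega$ acts on $\R_r$, and the inclusion $\Si_a\times\Si_b\subseteq\Si_{a+b}$ induces an algebra homomorphism $\R_a\otimes\R_b\to\R_{a+b}$.

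\medskip
For a partition $\lambda$ we write $|\lambda|$ for its size and $\ell(\lambda)$ for its number of rows, and we set $\lambda_i:=0$ for $i>\ell(\lambda)$.
We use the Specht modules $S^\lambda$ and the simple modules $D^\lambda$ as in \cite{Jam}.
If $p=0$ then $\I_r$ is the sum of the blocks with $\ell(\lambda)>n$, and so
\begin{equation}\label{box}
\R_r\cong\bigoplus_{|\lambda|=r,\ \lambda\subseteq(n^n)}\End(S^\lambda) .
\end{equation}

For the rest of this section we assume that $p>0$.
For $\lambda$ a $p$-regular partition we define $\lambda^*$ via $D^\lambda\otimes\sgn\cong D^{\lambda^*}$.
We let $\PP_r$ be the set of $p$-regular partitions $\lambda$ of $r$ such that $\ell(\lambda)\le n$ and $\ell(\lambda^*)\le n$.

\begin{lem}\label{simples}
Every simple $\R_r$-module is of the form $D^\lambda$ with $\lambda\in\PP_r$.
\end{lem}
\begin{demo}
The signed column sum of a $\lambda$-tableau acts nontrivially on $D^\lambda$, see the proof of Lemma 11.3 of \cite{Jam}.
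If $\ell(\lambda)>n$ then this element belongs to $\I_r$.
Hence $\ell(\lambda)\le n$ whenever $D^\lambda$ is an $\R_r$-module. In that case $D^{\lambda^*}$ is an $\R_r$-module too, and so $\ell(\lambda^*)\le n$.
\end{demo}

We next recall the description of $\lambda^*$.
The \textit{rim} of a partition $\mu$ consists of the nodes $(a,b)$ of $\mu$ such that $(a+1,b+1)$ is not a node. We read it from the end of the first row to the beginning of the last row.
The whole rim has $\mu_1+\ell(\mu)-1$ nodes. For $b\le\ell(\mu)$, the number of rim nodes strictly above row $b$ is
\begin{equation}\label{rimcount}
\mu_1-\mu_b+b-1 .
\end{equation}

The \textit{$p$-rim} of $\mu$ is a union of \textit{segments}.
The first segment starts at the end of the first row.
Each segment consists of $p$ consecutive rim nodes, or of all the remaining rim nodes if there are fewer than $p$.
If a segment ends in row $b<\ell(\mu)$, then the next segment starts at the end of row $b+1$.
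Thus the $p$-rim meets every row. If its size is not divisible by $p$, then it contains the whole last row.

Set $\lambda^{(0)}:=\lambda$ and let $\lambda^{(i+1)}$ be obtained from $\lambda^{(i)}$ by removing its $p$-rim.
For each $i$ such that $\lambda^{(i)}$ is nonempty, let $a_i$ be the size of this $p$-rim and set
\[
u_i:=\ell(\lambda^{(i)}),\qquad\qquad v_i:=\ell\big((\lambda^*)^{(i)}\big).
\]
The following is the Mullineux rule, conjectured in \cite{Mul} and proved in \cite{FK}.

\begin{teo}\label{mull}
The partitions $\lambda$ and $\lambda^*$ have the same sequence $a_0,a_1,\ldots$, and
\[
u_i+v_i=\begin{cases}a_i&\mbox{if $p$ divides $a_i$,}\\ a_i+1&\mbox{otherwise.}\end{cases}
\]
\end{teo}

Finally, let $\lambda$ be any partition and let $M\ge\ell(\lambda)$.
The \textit{beta numbers} of $\lambda$ are $\beta_i:=\lambda_i+M-i$, for $1\le i\le M$.
The hook lengths in row $a$ of $\lambda$ are all at most $\beta_a$.
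The Jantzen--Schaper formula, see \cite{JM}, expresses the sum of the terms of the Jantzen filtration of $S^\lambda$ through other Specht modules.
Its summands are indexed by pairs of nodes $(a,c)$ and $(b,c)$ of $\lambda$ with $a<b$. The coefficient of a summand is, up to sign, the difference of the $p$-adic valuations of the two hook lengths $h_{ac}$ and $h_{bc}$.
We need only the following consequence.

\begin{teo}\label{schaper}
Suppose that $D^\mu$ is a composition factor of $S^\lambda$ and that $\mu\ne\lambda$.
Then $D^\mu$ is a composition factor of $S^\nu$ for some $\nu\rhd\lambda$ of the following form.
There are nodes $(a,c)$ and $(b,c)$ of $\lambda$, with $a<b$ and with $p$ dividing $h_{ac}$ or $h_{bc}$, such that the set of beta numbers of $\nu$ arises from that of $\lambda$ on replacing $\beta_a$ and $\beta_b$ by $\beta_a+h_{bc}$ and $\beta_b-h_{bc}$.
\end{teo}

\section{Thin and thick modules}

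In this section we assume that $p>n$.
For $\lambda\in\PP_r$ we say that an index $i$ is \textit{exact} if $p$ divides $a_i$.
The sequences $u_i$ and $v_i$ are weakly decreasing and bounded by $n$.
Since the $p$-rim contains the last row when $i$ is not exact, we have
\begin{equation}\label{drop}
u_{i+1}<u_i\quad\mbox{and}\quad v_{i+1}<v_i\qquad\mbox{if $i$ is not exact,}
\end{equation}
where the empty partition has no rows.
Moreover, Theorem \ref{mull} gives
\begin{equation}\label{small}
a_i\le u_i+v_i\le2n<2p .
\end{equation}
So if $i$ is exact then $a_i=u_i+v_i=p$.

\begin{lem}\label{noexact}
Suppose that $\lambda\in\PP_r$ has no exact index. Then $r\le n^2$. If moreover $p<2n$, then $r<n^2$.
\end{lem}
\begin{demo}
By (\ref{drop}) we have $u_i,v_i\le n-i$, and so $a_i\le2(n-i)-1$. Hence
\[
r=\sum_ia_i\le(2n-1)+(2n-3)+\cdots+1=n^2 .
\]
Equality means that the $a_i$'s are all the odd numbers from $2n-1$ down to $1$.
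If $p<2n$ then one of these is $p$, and the corresponding index is exact.
\end{demo}

\begin{propos}\label{largep}
If $p>2n$ then $\R_r=0$ for all $r>n^2$.
\end{propos}
\begin{demo}
By (\ref{small}) no index is exact, and so $\PP_r$ is empty by Lemma \ref{noexact}.
By Lemma \ref{simples} the algebra $\R_r$ then has no simple modules.
\end{demo}

For the rest of this section we assume that $n<p<2n$, and we write $p=2h+1$. Thus $h+1\le n\le2h$.

\begin{defi}
A partition $\lambda$ with at most $n$ rows is called thin if $\lambda_{h+1}<n-h$, and thick otherwise.
If $\lambda$ is $p$-regular we use the same words for $D^\lambda$.
\end{defi}

The following Lemma explains the choice of the threshold $n-h$.

\begin{lem}\label{dichotomy}
Suppose that $\lambda\in\PP_r$ and that $r\ge n^2$. Then exactly one of $\lambda$ and $\lambda^*$ is thin.
\end{lem}
\begin{demo}
By Lemma \ref{noexact} there is an exact index. Let $k$ be the smallest one and set $j:=u_k$, so that $v_k=p-j$.
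We show that $\lambda$ is thin if and only if $j\le h$.
This is enough, since for $\lambda^*$ the number $j$ is replaced by $p-j$, and exactly one of $j$ and $p-j$ is at most $h$.

For $i\le k$, let $b_i$ be the row in which the first segment of $\lambda^{(i)}$ ends.
The $p$-rim of $\lambda^{(k)}$ is a single segment of $p$ nodes, and so $b_k=j$.
For $i<k$ we get from (\ref{drop}) that $u_i>j$ and $v_i>p-j$. Hence $p<a_i<2p$, and the $p$-rim of $\lambda^{(i)}$ consists of one segment of $p$ nodes followed by one shorter segment.

\medskip
Suppose first that $j\le h$.
If $k=0$ then $\lambda_{h+1}=0$ and $\lambda$ is thin, so we assume that $k\ge1$.
We claim that $b_i\le b_{i+1}$ for all $i<k$.
Set $\mu:=\lambda^{(i)}$, $\nu:=\lambda^{(i+1)}$ and $b:=b_i$.
The first segment of $\mu$ consists of the rim nodes above row $b$ together with $\mu_b-\nu_b$ nodes of row $b$. By (\ref{rimcount}) this gives
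\begin{equation}\label{segment}
\mu_1-\nu_b+b-1=p .
\end{equation}
Note also that $\nu_1<\mu_1$.
If $\nu_b=0$, then $\nu$ has at most $b-1$ rows, and by (\ref{segment}) its rim has fewer than $p$ nodes. This contradicts $a_{i+1}\ge p$.
So $\nu_b>0$, and the number of rim nodes of $\nu$ above row $b$ is $\nu_1-\nu_b+b-1$, which is less than $p$ by (\ref{segment}).
The first segment of $\nu$ therefore reaches row $b$, and the claim follows.

We conclude that $b_0\le b_k=j\le h$.
The second segment of $\lambda$ starts at the end of row $b_0+1$ and runs to the end of the rim. Hence
\[
a_0-p=\lambda_{b_0+1}+u_0-b_0-1 .
\]
Inserting $a_0=u_0+v_0-1$ we obtain
\[
\lambda_{h+1}\le\lambda_{b_0+1}=v_0-p+b_0\le n-p+h=n-h-1 ,
\]
and so $\lambda$ is thin.

\medskip
Suppose next that $j\ge h+1$, and assume for a contradiction that $\lambda$ is thin.
Set $\nu:=\lambda^{(k)}$ and $t:=n-k$. By (\ref{drop}) we have $j\le t$.
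Each of the first $k$ removals shortens row $h+1$, and so
\[
\nu_{h+1}\le\lambda_{h+1}-k\le t-h-1 .
\]
The first segment of $\nu$ reaches row $j$, so (\ref{rimcount}) gives $\nu_1-\nu_j+j\le p$. Since $p-j\le h$, we get $\nu_1\le\nu_{h+1}+h$.
Thus the first $h$ rows of $\nu$ have length at most $\nu_{h+1}+h$ and the other $j-h$ rows have length at most $\nu_{h+1}$. It follows that
\[
|\nu|\le j\,\nu_{h+1}+h^2\le t(t-h-1)+h^2 .
\]
As in Lemma \ref{noexact} we have $a_i\le2(n-i)-1$ for $i<k$, and hence $a_0+\cdots+a_{k-1}\le n^2-t^2$.
Adding up, and using $t\ge h+1$, we find that
\[
r\le n^2-t(h+1)+h^2<n^2 .
\]
This is the required contradiction.
\end{demo}

We now turn to restriction.
The dominance order is too coarse for our purpose, because a thin partition may well be dominated by a thick one.
We use beta numbers instead.

\begin{lem}\label{closed}
Let $\lambda$ be a thin partition of $r$ and let $m\le r$.
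Then all composition factors of the restriction of $S^\lambda$ to $\Si_m$ are thin.
\end{lem}
\begin{demo}
By Theorem 9.3 of \cite{Jam}, the restriction is filtered by Specht modules for partitions contained in $\lambda$. These partitions are thin, so it is enough to treat the case $m=r$.

We form beta numbers with $M:=2p-n$, which is at least $n$. Then
\[
\beta_{h+1}-p=\lambda_{h+1}-(n-h) .
\]
So a partition with at most $n$ rows is thin if and only if at most $h$ of its beta numbers are greater than or equal to $p$.

Let $D^\mu$ be a composition factor of $S^\lambda$ with $\mu\ne\lambda$, and let $\nu$, $a$, $b$ and $c$ be as in Theorem \ref{schaper}.
Since $h_{ac}>h_{bc}$ and $p$ divides one of these numbers, we have $\beta_a\ge h_{ac}\ge p$.
Thus, in passing from $\lambda$ to $\nu$, we raise a beta number that is already at least $p$, and we lower another one.
The number of beta numbers that are at least $p$ does not increase.
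Moreover $\ell(\nu)\le n$, because $\nu\rhd\lambda$. Hence $\nu$ is thin, and we conclude by downward induction on the dominance order.
\end{demo}

Combining the two Lemmas we obtain the result that we are after.

\begin{propos}\label{families}
Suppose that $r\ge m\ge n^2$ and let $D$ be a simple $\R_r$-module.
\begin{itemize}
\item[(1)] $D$ is thin if and only if $D\otimes\sgn$ is thick.
\item[(2)] If $D$ is thin (resp.\ thick), then all composition factors of its restriction to $\Si_m$ are thin (resp.\ thick).
\end{itemize}
\end{propos}
\begin{demo}
Part (1) follows from Lemmas \ref{simples} and \ref{dichotomy}.
The thin case of (2) follows from Lemma \ref{closed}, since $D^\lambda$ is a quotient of $S^\lambda$.

Suppose that $D$ is thick, and let $D_1$ be a composition factor of its restriction.
By (1) the module $D\otimes\sgn$ is thin, and so $D_1\otimes\sgn$ is thin.
But $D_1$ is a simple $\R_m$-module and $m\ge n^2$. Hence (1) applies to $D_1$ and shows that it is thick.
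\end{demo}

\section{Linear forms supported on long cycles}

We return to the general assumption that $p=0$ or $p>n$.

\begin{defi}
A cyclic form of degree $r$ is a linear map $f:\kk\Si_r\to\kk$ that vanishes on $\I_r$ and on every permutation which is not an $r$-cycle.
\end{defi}

Conjugates of cyclic forms are cyclic forms.
The next two Lemmas go back to Razmyslov and Procesi, see \cite{Raz} and \cite{Pro}. We include the proofs, since we need them in positive characteristic.

\begin{lem}\label{twist}
Every cyclic form of degree $r$ factors through $\R_r$.
\end{lem}
\begin{demo}
All $r$-cycles have sign $(-1)^{r-1}$, and so $f\circ\omega=(-1)^{r-1}f$. Hence $f$ vanishes on $\I_r'$.
\end{demo}

By full linearization, any ring satisfying $x^n=0$ also satisfies
\begin{equation}\label{linearized}
\sum_{\pi\in\Si_n}x_{1\pi}\,x_{2\pi}\cdots x_{n\pi}=0 .
\end{equation}
For $\kk$ infinite, let $C_{n,d}$ be the ring of polynomial functions of $d$ matrices of size $n\times n$ that are invariant under simultaneous conjugation.
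Let $C_{n,d}^+$ be its ideal of invariants without constant term. The elements of $(C_{n,d}^+)^2$ are called \textit{decomposable}.
By a \textit{word} we mean a nonempty product of the $d$ generic matrices.

\begin{lem}\label{source}
Let $r\ge2$ and suppose that one of the following holds.
\begin{itemize}
\item[(1)] The elements $z_1,\ldots,z_{r-1}$ belong to a $\kk$-algebra $A$ satisfying (\ref{linearized}), and $z_1\cdots z_{r-1}\ne0$.
\item[(2)] The elements $z_1,\ldots,z_r$ are words, and $\tr(z_1\cdots z_r)\in C_{n,d}$ is not decomposable.
\end{itemize}
Then there is a nonzero cyclic form $f$ of degree $r$.
If $z_i$ is the same for all $i$ in a set $L$, then $f$ may be chosen invariant under conjugation by $\Si_L$.
\end{lem}
\begin{demo}
In case (1), choose a linear form $\phi$ on $A$ with $\phi(z_1\cdots z_{r-1})\ne0$. Define
\[
f(\sigma):=\phi(z_{i_1}\cdots z_{i_{r-1}})\qquad\mbox{for }\sigma=(r,i_1,\ldots,i_{r-1}),
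\]
and let $f$ vanish on all other permutations.
We must check that $f(\sigma y_S)=0$ when $S$ has $n+1$ elements.
This is clear if the coset $\sigma\Si_S$ contains no $r$-cycle. Otherwise we may assume that $\sigma$ itself is an $r$-cycle.

Cut $\sigma$ just before each element of $S$, thereby obtaining $n+1$ nonempty arcs.
The $r$-cycles in $\sigma\Si_S$ are the $n!$ cyclic arrangements of these arcs.
They all have the same sign as $\sigma$, and so they occur in $\sigma y_S$ with coefficient $1$.
Let $w_1,\ldots,w_n\in A$ be the products of the $z_i$'s along the arcs that do not contain $r$.
In the remaining arc, let $w'$ and $w''$ be the possibly empty products after and before $r$. Then
\[
f(\sigma y_S)=\phi\Big(w'\sum_{\pi\in\Si_n}w_{1\pi}\cdots w_{n\pi}\;w''\Big),
\]
which is zero by (\ref{linearized}).

In case (2), choose a linear form $\phi$ on $C_{n,d}$ that kills the decomposable elements but not $\tr(z_1\cdots z_r)$. Define
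\[
f(\sigma):=\phi\Big(\prod\tr(z_{i_1}\cdots z_{i_k})\Big),
\]
where the product runs over the cycles $(i_1,\ldots,i_k)$ of $\sigma$.
This vanishes unless $\sigma$ is an $r$-cycle.
The product is the trace on $V^{\otimes r}$ of $z_1\otimes\cdots\otimes z_r$ composed with the place permutation given by $\sigma$, and so $f$ vanishes on $\I_r$.

In both cases $f\ne0$, and the invariance under $\Si_L$ is clear from the formulas.
\end{demo}

We now prove our two vanishing results. The first one is where the previous section is used.

\begin{propos}\label{vanishp}
If $n<p<2n$, then every cyclic form of degree $2n^2$ is zero.
\end{propos}
\begin{demo}
Set $m:=n^2$. Lifting from the semisimple quotient of $\R_m$, we choose an idempotent $e^+\in\R_m$ that acts as the identity on the thin simple modules and as zero on the thick ones.
We set $e^-:=1-e^+$ and $K^\pm:=\R_me^\pm\R_m$.
By (1) of Proposition \ref{families}, the idempotents $\omega(e^\pm)$ and $e^\mp$ agree modulo the radical, and so they are conjugate. Hence
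\begin{equation}\label{Kpm}
K^++K^-=\R_m,\qquad\qquad\omega(K^\pm)=K^\mp .
\end{equation}

Consider the homomorphism $\R_m\otimes\R_m\to\R_{2m}$ and let $D$ be a simple $\R_{2m}$-module.
The two copies of $\Si_m$ are conjugate in $\Si_{2m}$, so (2) of Proposition \ref{families} applies to both of them.
If $D$ is thin, it shows that $e^-\otimes1$ and $1\otimes e^-$ act as zero on $D$. If $D$ is thick, the same holds for $e^+\otimes1$ and $1\otimes e^+$.
Thus the idempotents $e^+\otimes e^-$ and $e^-\otimes e^+$ kill every simple $\R_{2m}$-module, and so they are zero in $\R_{2m}$. Therefore
\begin{equation}\label{mixed}
K^+\otimes K^-\quad\mbox{and}\quad K^-\otimes K^+\quad\mbox{map to zero in }\R_{2m}.
\end{equation}

Let $f$ be a cyclic form of degree $2m$ and let $\tau$ be the transposition $(m,2m)$.
By Lemma \ref{twist} we can define a bilinear form $(\cdot,\cdot)_f$ on $\R_m$ via
\[
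(x,y)_f:=f\big((x\otimes y)\,\tau\big).
\]
For permutations $\alpha,\beta\in\Si_m$, the factor $\tau$ joins one cycle of $\alpha$ to one cycle of $\beta$.
Thus $(\alpha\otimes\beta)\tau$ is a $2m$-cycle exactly when both $\alpha$ and $\beta$ are $m$-cycles.
It follows that we can apply the sign twist to one argument alone, that is
\begin{equation}\label{onetwist}
(\omega(x),y)_f=(-1)^{m-1}(x,y)_f .
\end{equation}

By (\ref{mixed}) we have $(K^+,K^-)_f=(K^-,K^+)_f=0$.
By (\ref{Kpm}) and (\ref{onetwist}) we then also have $(K^-,K^-)_f=(K^+,K^+)_f=0$. Hence $(\cdot,\cdot)_f$ is zero.
In particular, $f$ vanishes on the $2m$-cycle $(\alpha\otimes\alpha)\tau$, where $\alpha:=(1,2,\ldots,m)$.
The same is true for all conjugates of $f$, and so $f=0$.
\end{demo}

For the second result we regard a cyclic form as an endomorphism of the Specht module for the square partition.
This gives $n^2-r$ spare letters, which we compare with the letters of $L$.
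The argument is a noncentral version of the $\mathfrak{sl}_2$ argument on the partitions in a rectangle that is familiar from the hard Lefschetz theorem for Grassmannians.

\begin{propos}\label{vanishzero}
Let $p=0$ and let $f$ be a nonzero cyclic form of degree $r\ge2$.
Suppose that $f$ is invariant under conjugation by $\Si_L$, where $L\subseteq\{1,\ldots,r\}$ has $\ell\ge1$ elements.
Then $r+\ell\le n^2$.
\end{propos}
\begin{demo}
By Lemma \ref{twist} and (\ref{box}) we have $r\le n^2$.
Set $s:=n^2-r$ and $B:=\{r+1,\ldots,n^2\}$.
Let $W:=S^{(n^n)}$ and let $\rho:\kk\Si_{n^2}\to\End(W)$ be the corresponding representation.
By the Littlewood--Richardson rule, for each $a\le n^2$ the restriction of $W$ to $\Si_a\times\Si_{n^2-a}$ is
\begin{equation}\label{LR}
\bigoplus_{|\lambda|=a,\ \lambda\subseteq(n^n)}S^\lambda\otimes S^{\lambda^c},
\end{equation}
where $\lambda^c$ is the complement of $\lambda$ in the square, rotated by $180$ degrees.
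Consequently $\rho(\kk\Si_a)$ is isomorphic to $\R_a$, it is the full commutant of $\Si_{n^2-a}$, and the trace form of $W$ is nondegenerate on it.

Hence there is a unique $F\in\rho(\kk\Si_r)$ such that
\[
f(\sigma)=\tr\big(F\rho(\sigma)\big)\qquad\mbox{for all }\sigma\in\Si_r .
\]
We write $\pi\cdot F$ for the conjugation action of $\Si_{n^2}$ on $\End(W)$.
The element $F$ is nonzero and fixed by $\Si_B$. By uniqueness it is also fixed by $\Si_L$.

For $i\in L$ we set
\[
F_i:=F+\sum_{b\in B}(i,b)\cdot F .
\]
The identity and the transpositions $(i,b)$ are coset representatives for $\Si_B$ in $\Si_{B\cup\{i\}}$, and so $F_i$ commutes with $\Si_{B\cup\{i\}}$.
By (\ref{LR}) we get that $F_i\in\rho(\kk H)$, where $H$ is the stabilizer of $i$ in $\Si_r$.
Each $\sigma\in H$ commutes with the $(i,b)$'s and is not an $r$-cycle. Hence
\[
\tr\big(F_i\,\rho(\sigma)\big)=(s+1)f(\sigma)=0 ,
\]
and by nondegeneracy $F_i=0$. Summing over $i\in L$ we obtain
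\begin{equation}\label{eigen}
X\cdot F=-\ell F,\qquad\mbox{where }X:=\sum_{i\in L,\ b\in B}(i,b).
\end{equation}

Now decompose $F$ into isotypic components for $\Si_{L\cup B}$.
Each component is fixed by $\Si_L\times\Si_B$. By Young's rule, only the partitions $(\ell+s-t,t)$ with $0\le t\le\min(\ell,s)$ can occur.
The element $X$ is the sum of all transpositions of $L\cup B$, minus those of $L$ and those of $B$.
The sum of all transpositions acts on a Specht module as the sum of the contents. So $X$ acts on the $t$'th component of $F$ as the scalar
\[
\binom{\ell+s-t}{2}+\binom t2-t-\binom\ell2-\binom s2=(\ell-t)(s-t)-t .
\]
This is at least $-t$, and hence at least $-s$.
Since $F\ne0$, we conclude from (\ref{eigen}) that $-\ell\ge-s$. In other words, $r+\ell\le n^2$.
\end{demo}

\section{Nil algebras and matrix invariants}

We can now prove the first main Theorem.

\begin{teo}\label{mainT}
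Let $n\ge2$ and let $S$ be a commutative ring in which $n!$ is invertible.
Let $A$ be an associative $S$-algebra such that $x^n=0$ for all $x\in A$. Then
\[
A^{2n^2-1}=0 .
\]
If $(2n)!$ is invertible in $S$, then $A^{n^2}=0$.
\end{teo}
\begin{demo}
We first consider an algebra $A$ that satisfies (\ref{linearized}), over a field of characteristic $p>n$.
If $p>2n$, then Lemma \ref{twist} and Proposition \ref{largep} show that there is no nonzero cyclic form of degree $n^2+1$. So $A^{n^2}=0$ by Lemma \ref{source}.
If $p<2n$, then Proposition \ref{vanishp} and Lemma \ref{source} give $A^{2n^2-1}=0$.

For the general case, set $N:=2n^2-1$ and $Z:=\mathbb Z[1/n!]$.
Consider the free associative $Z$-algebra on $x_1,\ldots,x_N$ modulo the identity (\ref{linearized}), and let $Q$ be its component of degree one in each $x_i$.
Then $Q$ is a finitely generated $Z$-module.
For each prime $p>n$, the quotient $Q/pQ$ is the corresponding component over $\mathbb F_p$, which is zero by the first paragraph.
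These primes give all the maximal ideals of $Z$, and so $Q=0$.
Thus $x_1\cdots x_N=0$ is a consequence of (\ref{linearized}) over $Z$, and hence it holds in $A$.
The last statement is proved in the same way, with $N:=n^2$ and $Z:=\mathbb Z[1/(2n)!]$.
\end{demo}

Together with Kuzmin's lower bound in (\ref{classical}), the Theorem gives
\[
\frac{n(n+1)}2\le N_p(n)<2n^2
\]
in every characteristic in which $N_p(n)$ is finite. For matrix invariants we obtain the following.

\begin{coro}\label{invp}
Let $\kk$ be an infinite field of characteristic $p>n$.
For every $d$, the ring $C_{n,d}$ is generated by the traces of the words of length less than $2n^2$.
If $p>2n$, then the words of length at most $n^2$ suffice.
\end{coro}
\begin{demo}
By \cite{Don}, the ring $C_{n,d}$ is generated by the coefficients of the characteristic polynomials of the words.
Since $p>n$, Newton's identities show that it is generated by the traces of the words.

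Set $r:=2n^2$ if $p<2n$ and $r:=n^2+1$ if $p>2n$. As we saw above, there is no nonzero cyclic form of degree $r$.
A word of length at least $r$ is a product of $r$ words, and so its trace is decomposable by Lemma \ref{source}.
The Corollary follows by induction on the degree.
\end{demo}

The second main Theorem refines Razmyslov's bound.

\begin{teo}\label{secondT}
Let $n\ge2$ and let $\kk$ be a field of characteristic zero.
\begin{itemize}
\item[(1)] Let $A$ be an associative $\kk$-algebra satisfying $x^n=0$. If a product of $m$ elements of $A$ is nonzero, and $\ell$ of its factors are equal, then $m+\ell\le n^2-1$.
\item[(2)] Let $w$ be a word of length $r$ in which some generic matrix occurs $\ell$ times. If $r+\ell>n^2$, then $\tr(w)\in C_{n,d}$ is decomposable.
\end{itemize}
\end{teo}
\begin{demo}
We may assume that $\ell\ge1$. In (2) we have $r\ge2$, since $n^2<r+\ell\le2r$.
Both statements now follow from Lemma \ref{source} and Proposition \ref{vanishzero}, where in (1) we take $r:=m+1$.
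\end{demo}

\begin{coro}\label{dgen}
Let $n\ge2$ and let $\kk$ be a field of characteristic zero.
\begin{itemize}
\item[(1)] If $A$ satisfies $x^n=0$ and is generated by $d$ elements, then $A^m=0$ for all $m>\frac{d}{d+1}(n^2-1)$.
\item[(2)] The ring $C_{n,d}$ is generated by the traces of the words of length at most $\frac{d}{d+1}\,n^2$.
\end{itemize}
\end{coro}
\begin{demo}
In a word of length $m$ in $d$ letters, some letter occurs at least $m/d$ times.
So (1) follows from (1) of Theorem \ref{secondT}.
Likewise, (2) follows from (2) of Theorem \ref{secondT}, since $C_{n,d}$ is generated by traces of words, see \cite{Pro}.
\end{demo}

\noindent
{\bf Remark}. Theorem \ref{secondT} is sharp for every $n$.
Kuzmin's lower bound rests on the fact that the word
\[
y\,x\,y\,x^2\cdots y\,x^{n-1}
\]
is nonzero in the free algebra on $x$ and $y$ satisfying the nil identity of index $n$, see \cite{Kuz} and \cite{Dom}.
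For this word we have $m=\binom{n+1}2-1$ and $\ell=\binom n2$, and so $m+\ell=n^2-1$.
The Theorem also shows that a word of length at least $\binom{n+1}2$ vanishes whenever some letter occurs in it at least $\binom n2$ times.
Thus Kuzmin's conjecture holds for all such words.

\medskip
\noindent
{\bf Remark}. For two matrices of size $n=2,3,4$, Corollary \ref{dgen} gives the degree bounds $2$, $6$ and $10$.
These are the exact values, see \cite{DF} and \cite{DS}.

\medskip
\noindent
{\bf Remark}. The factor $2$ in Theorem \ref{mainT} comes from the two copies of $\Si_{n^2}$ in the proof of Proposition \ref{vanishp}.
Lopatin's conjecture predicts that it can be removed, but we have not been able to do so for $n<p<2n$.
It would also be interesting to know whether Theorem \ref{secondT} holds for all $p>n$.
Our proof of it uses characteristic zero, both for the trace form and for the comparison of eigenvalues.

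\begin{thebibliography}{DKZ}

\bibitem[BK]{BK} A. A. Baranov, A. S. Kleshchev, \textit{Maximal ideals of modular group algebras of the finitary symmetric and alternating groups}, Trans. Amer. Math. Soc. \textbf{351} (1999), 595--617.

\bibitem[Cou]{Cou} K. Coulembier, \textit{Inductive systems of the symmetric group, polynomial functors and tensor categories}, arXiv:2406.00892.

\bibitem[dCP]{dCP} C. de Concini, C. Procesi, \textit{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[DM]{DM} H. Derksen, V. Makam, \textit{Generating invariant rings of quivers in arbitrary characteristic}, J. Algebra \textbf{489} (2017), 435--445.

\bibitem[Dom]{Dom} M. Domokos, \textit{Polynomial bound for the nilpotency index of finitely generated nil algebras}, Algebra Number Theory \textbf{12} (2018), 1233--1242.

\bibitem[DKZ]{DKZ} M. Domokos, S. G. Kuzmin, A. N. Zubkov, \textit{Rings of matrix invariants in positive characteristic}, J. Pure Appl. Algebra \textbf{176} (2002), 61--80.

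\bibitem[Don]{Don} S. Donkin, \textit{Invariants of several matrices}, Invent. Math. \textbf{110} (1992), 389--401.

\bibitem[DF]{DF} V. Drensky, E. Formanek, \textit{Polynomial identity rings}, Birkh\"auser, 2004.

\bibitem[DS]{DS} V. Drensky, L. Sadikova, \textit{Generators of invariants of two $4\times4$ matrices}, C. R. Acad. Bulgare Sci. \textbf{59} (2006), 477--484.

\bibitem[DI]{DI} J. Dubnov, V. Ivanov, \textit{Sur l'abaissement du degr\'e des polyn\^omes en affineurs}, C. R. (Doklady) Acad. Sci. URSS \textbf{41} (1943), 95--98.

\bibitem[FK]{FK} B. Ford, A. S. Kleshchev, \textit{A proof of the Mullineux conjecture}, Math. Z. \textbf{226} (1997), 267--308.

\bibitem[Har]{Har} M. H\"arterich, \textit{Murphy bases of generalized Temperley-Lieb algebras}, Arch. Math. \textbf{72} (1999), 337--345.

\bibitem[Hig]{Hig} G. Higman, \textit{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 1--4.

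\bibitem[Jam]{Jam} G. D. James, \textit{The representation theory of the symmetric groups}, Lecture Notes in Math. \textbf{682}, Springer, 1978.

\bibitem[JM]{JM} G. D. James, A. Mathas, \textit{A $q$-analogue of the Jantzen--Schaper theorem}, Proc. London Math. Soc. \textbf{74} (1997), 241--274.

\bibitem[Kle]{Kle} A. S. Kleshchev, \textit{Completely splittable representations of symmetric groups}, J. Algebra \textbf{181} (1996), 584--592.

\bibitem[Kuz]{Kuz} E. N. Kuzmin, \textit{On the Nagata--Higman theorem} (Russian), in: Mathematical Structures, Computational Mathematics, Mathematical Modelling, Sofia, 1975, 101--107.

\bibitem[Lop]{Lop} A. A. Lopatin, \textit{On the nilpotency degree of the algebra with identity $x^n=0$}, J. Algebra \textbf{371} (2012), 350--366.

\bibitem[Mul]{Mul} G. Mullineux, \textit{Bijections of $p$-regular partitions and $p$-modular irreducibles of the symmetric groups}, J. London Math. Soc. \textbf{20} (1979), 60--66.

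\bibitem[Nag]{Nag} M. Nagata, \textit{On the nilpotency of nil-algebras}, J. Math. Soc. Japan \textbf{4} (1952), 296--301.

\bibitem[Pro]{Pro} C. Procesi, \textit{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Raz]{Raz} Yu. P. Razmyslov, \textit{Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 723--756.

\bibitem[RH]{RH} S. Ryom-Hansen, \textit{On the annihilator ideal in the $bt$-algebra of tensor space}, arXiv:2105.00099.

\bibitem[VL]{VL} M. Vaughan-Lee, \textit{An algorithm for computing graded algebras}, J. Symbolic Comput. \textbf{16} (1993), 345--354.

\end{thebibliography}

\end{document}
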